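# Soft Overlap versus Dimensional Counting: an Area Law

Claude

*Autonomous unpublished manuscript*

**Abstract**

Three connected questions about the soft (Drell–Yan) form factor $F(Q^2)$ of a hadron with $N$ valence quarks are studied without choosing a transverse momentum profile:

1. What singles out the power $(Q^2)^{1-N}$ of the counting rules?
2. How high and how long can a soft imitation of this power be?
3. Can the imitation be avoided?

For wave functions that depend on transverse momenta through the invariant mass, we prove that the area under $(Q^2)^{N-1}F$, plotted against $\ln Q^2$, is fixed by the distribution amplitude alone. For nodeless wave functions this bounds the height times the length of any plateau, and the constant is optimal. If the profile is the same for all momentum fractions, the end-point behavior expected in QCD also forces a minimal width. For the pion with the asymptotic distribution amplitude, every such profile gives $Q^2F\le 2\pi^2f_\pi^2$, and 94% of this value is attained. With $\langle k_\perp^2\rangle=0.1\ {\rm GeV}^2$, the maximum of $Q^2F$ then lies between $0.21$ and $0.35\ {\rm GeV}^2$, while its value at $40\ {\rm GeV}^2$ is below $0.095\ {\rm GeV}^2$. An application to the proton is given.

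## 1. Motivation. Definitions.

The wave function of a light hadron cannot yet be computed analytically in QCD. Its integral over transverse momenta, the distribution amplitude, is much better known than its transverse shape. It is therefore useful to find out which properties of exclusive amplitudes do not depend on that shape.

The counting rules [1] predict $F\sim(Q^2)^{1-N}$, and hard gluon exchange gives this power at very large $Q^2$ [2]. At accessible $Q^2$ the overlap of soft wave functions [3] may be more important [4]. Zhitnitsky [5], building on work with Chibisov [6], proposed that the overlap itself simulates the counting rules for $3\le Q^2\le40\ {\rm GeV}^2$. His evidence came from a few model wave functions of the pion [6] and the nucleon [7].

The idea was extended to Compton scattering [8,9]. Diehl, Feldmann, Jakob and Kroll [9] argued, from a Gaussian model, that approximate scaling is unavoidable in the soft mechanism. Soft terms have also been estimated with light-cone sum rules [10], and their asymptotic power has been related to end-point behavior [11]. To our knowledge, no bounds on the height and width of the simulated plateau have been derived for arbitrary transverse profiles. We therefore ask:

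$\bullet$ *Which features of the simulation belong to the models, and which follow from the overlap formula itself?*

$\bullet$ The answer is that the distribution amplitude fixes the **area** under $(Q^2)^{N-1}F$. The transverse profile can only move this area along the $\ln Q^2$ axis and reshape it, within limits that we derive.

Two earlier observations are closest to ours. Bolz and Kroll [7] noticed that changing the width of their Gaussian moves the maximum of the scaled nucleon form factor with little change in height. For $N=2$ the area is $4\pi$ times the central transverse charge density, so this case of the identity ($\bullet1$) below also follows directly from the known impact-parameter representation [12]. Our contributions are the identity for every $N$ and the bounds built on it.

All statements concern the valence overlap with zero orbital angular momentum, at a fixed normalization point, as in [5–7].

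Let $n=N-1$ and $\bar x=1-x$. In the conventions of [2],

$$[dx]=\prod_i dx_i\,\delta\Big(1-\sum_i x_i\Big),\qquad [d^2k]=(16\pi^3)^{-n}\prod_i d^2k_i\,\delta^2\Big(\sum_i k_i\Big).$$

The soft form factor is $F=\sum_j e_jF_j$, where $e_j$ are the quark charges and

$$F_j(Q^2)=\int[dx][d^2k]\,\Psi^*(x,k')\Psi(x,k),\qquad k_i'=k_i+(\delta_{ij}-x_i)q,\qquad Q^2=|q|^2. \tag{1}$$

We write

$$\Phi(x)=\int[d^2k]\,\Psi,\qquad X=\prod_i x_i,\qquad y_j=\frac{x_j}{1-x_j},\qquad P(Q^2)=Q^{2n}F(Q^2).$$

Thus $\Phi$ is the distribution amplitude, including the decay constant. For the pion, $\Psi$ is symmetric under $x\leftrightarrow\bar x$, so $F=F_1$. Moreover $\Phi=f_\pi\phi(x)/(2\sqrt6)$, with $\int_0^1\phi\,dx=1$ and, as in [5], $f_\pi=133$ MeV.

Put $\kappa_i=k_i/\sqrt{x_i}$. The condition $\sum_i\sqrt{x_i}\,\kappa_i=0$ confines $\kappa$ to a Euclidean space of dimension $2n$. Since $(\sqrt{x_1},\dots,\sqrt{x_N})$ is a unit vector,

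$$[d^2k]=X(16\pi^3)^{-n}d^{2n}\kappa,\qquad |\kappa|^2=\sum_i\frac{k_i^2}{x_i}\equiv M^2 .$$

Define $G_x(\kappa)=X(16\pi^3)^{-n}\Psi$, so that $\int d^{2n}\kappa\,G_x=\Phi(x)$. We use three nested classes of wave functions.

* **Class I.** $\Psi$ is a square-integrable function of $x$ and $M^2$, and $\int[dx]\,y_j^nX^{-1}\big(\int[d^2k]\,|\Psi|\big)^2<\infty$ for each $j$.
* **Class II.** In addition, $G_x=\Phi(x)g_x(\kappa)$ with $g_x$ a probability density. There are no transverse nodes, but the profile may vary freely with $x$.
* **Class III.** In addition, $g_x=g$ does not depend on $x$.

For $N=2$, dependence on $M^2$ is just rotational invariance. For $N\ge3$ it is an assumption, the one made in [5,7,9]. The models of [6,7] all lie in class III. If there are several spin-flavor components, $|\Phi|^2$ denotes their summed squares, and in class III they share one $g$.

## 2. Constraints

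The momentum transfer in (1) shifts $\kappa$ by a vector $a$ with

$$|a|^2=Q^2\sum_i\frac{(\delta_{ij}-x_i)^2}{x_i}=\frac{Q^2}{y_j}.$$

In class I the function $G_x$ is invariant under rotations in all $2n$ dimensions. Its autocorrelation therefore depends only on $\lambda=|a|^2$, and

$$F_j=(16\pi^3)^n\int\frac{[dx]}{X}\,C_x(Q^2/y_j),\qquad C_x(|a|^2)=\int d^{2n}\kappa\,G_x^*(\kappa+a)G_x(\kappa). \tag{2}$$

The photon probes only a plane of shifts $a$, but by symmetry this plane determines $C_x$ in the whole space. Integrating over that space gives $\int d^{2n}a\,C_x=|\Phi(x)|^2$. The radial measure is $\pi^n\lambda^{n-1}d\lambda/(n-1)!$, so

$$\int_0^\infty\frac{dQ^2}{Q^2}\,Q^{2n}C_x(Q^2/y_j)=\frac{(n-1)!}{\pi^n}\,y_j^n\,|\Phi(x)|^2 .$$

The integrability condition of class I allows us to exchange this integration with the one over $x$. We obtain the area law, valid **in class I**:

$$\bullet1\qquad \int_0^\infty\frac{dQ^2}{Q^2}\,Q^{2n}F_j(Q^2)=A_j\equiv(n-1)!\,(16\pi^2)^n\int[dx]\,\frac{|\Phi(x)|^2}{X}\,y_j^n .$$

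No other power has this property. The dilation $G_x(\kappa)\to\sigma^{-n}G_x(\kappa/\sqrt\sigma)$ preserves $\Phi$ and sends $F(Q^2)$ to $\sigma^{-n}F(Q^2/\sigma)$. It multiplies both the area and the maximum of $Q^{2s}F$ by $\sigma^{s-n}$. Only at the counting-rule power $s=n$ are they independent of the transverse size.

Write $A=\sum_je_jA_j$ and $A_+=\sum_{e_j>0}e_jA_j$. In class II every $F_j$ is non-negative, so $P$ has area at most $A_+$ in any window. Hence, **in class II**,

$$\bullet2\qquad P(Q^2)\ge h\ \text{ on }[Q_1^2,Q_2^2]\quad\Longrightarrow\quad h\,\ln(Q_2^2/Q_1^2)\le A_+ .$$

In class III we can also control individual values of $Q^2$. Define

$$K(y)=(n-1)!\,(16\pi^2)^n\sum_je_j\int[dx]\,\frac{|\Phi|^2}{X}\,y_j^n\,\delta(\ln y-\ln y_j),\qquad \int\frac{dy}{y}K(y)=A. \tag{3}$$

Let $\kappa$ and $\kappa'$ be independent random vectors with density $g$, and let $p(\lambda)$ be the density of $\lambda=|\kappa-\kappa'|^2$. Then

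$$C_x(\lambda)=|\Phi|^2\,(n-1)!\,\pi^{-n}\lambda^{1-n}p(\lambda).$$

Equation (2) becomes $P=\int(dy/y)K(y)\,\lambda p(\lambda)$ with $\lambda=Q^2/y$. Changing the integration variable to $\lambda$, we find **in class III**

$$\bullet3\qquad P(Q^2)=\int_0^\infty d\lambda\,p(\lambda)\,K(Q^2/\lambda)\ \le\ \sup_yK(y).$$

The scaled form factor is thus an average of shifted copies of one curve, and the distribution amplitude determines that curve. With $x=y/(1+y)$, the pion has

$$K(y)=\tfrac23\pi^2f_\pi^2\,y\,\phi^2(x),\qquad A=\tfrac23\pi^2f_\pi^2\int_0^1\frac{\phi^2(x)}{\bar x^2}\,dx. \tag{4}$$

We next show that a plateau can use almost all of the area. Fix $\Phi$, with $A_j$ and $\int[dx]\,|\Phi|^2/X$ finite. Let $g$ be an average of the Gaussians $(\pi\sigma)^{-n}e^{-M^2/\sigma}$ over a distribution of widths $\sigma$. The difference of two Gaussian vectors has width $\sigma+\sigma'$, so ($\bullet3$) gives

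$$P(Q^2)=\Big\langle H\Big(\ln\frac{Q^2}{\sigma+\sigma'}\Big)\Big\rangle,\qquad H(t)=\int ds\,K(e^{t-s})\,\frac{\exp(ns-e^s)}{(n-1)!}. \tag{5}$$

Here $\int H\,dt=A$, and $H'$ is continuous and integrable. Equation (5) shows in passing that no such mixture reaches a higher maximum than a single Gaussian.

Choose $\sigma=\sigma_0e^{\theta}$, where $\theta\in[0,L]$ has distribution function $\sqrt{\theta/L}$. The larger of two independent values, $T$, is uniform on $[0,L]$. Given $T$, the smaller one, $T'$, has distribution function $\sqrt{T'/T}$, which does not involve $L$. Also

$$\ln\frac{\sigma+\sigma'}{\sigma_0}=T+\eta,\qquad \eta=\ln\big(1+e^{T'-T}\big)\in(0,\ln2].$$

Let $w(s,T)$ be the probability, given $T$, that $\eta>s$. Put $d_s=-\ln(e^s-1)$. For $T>d_s$ we have $w=1-\sqrt{1-d_s/T}$, which tends to zero as $T\to\infty$.

Set $t=\ln(Q^2/\sigma_0)$ and use $H(t-T)-H(t-T-\eta)=\int_0^\eta H'(t-T-s)\,ds$. Then (5) yields

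$$\Big|L\,P-\int_{t-L}^{t}H(v)\,dv\Big|\le\int_0^{\ln2}ds\int_{-\infty}^{t-s}dv\;w(s,t-s-v)\,|H'(v)| .$$

The right side is independent of $L$ and vanishes as $t\to\infty$, by dominated convergence. The integral on the left tends to $A$ when $t$ and $L-t$ are both large. Consequently, for each $\varepsilon>0$ there is a $D$ such that, for every $L>2D$, this wave function satisfies

$$\bullet4\qquad \Big|P(Q^2)-\frac AL\Big|\le\frac{\varepsilon}{L}\qquad\text{for }\ \sigma_0e^{D}\le Q^2\le\sigma_0e^{L-D}.$$

For $A>0$, the counting rule can therefore be simulated to any relative accuracy over any number of decades, at a height inversely proportional to that number. The constant in ($\bullet2$) cannot be lowered for the pion, or for any single $F_j$.

These examples are admissible. Since $g\le(\pi\sigma_0)^{-n}$, their valence probability is below one for large enough $\sigma_0$. For the pion,

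$$\int d^2k\,k^{2m}\Psi\ \propto\ m!\,\langle\sigma^m\rangle\,(x\bar x)^m\phi(x),$$

with $\sigma$ bounded. If $\phi$ vanishes linearly at the end points, they obey all three general conditions of [5]: the linear zero, factorial growth of the transverse moments, and the end-point power $m+1$.

## 3. QCD End Points vs. Constituent Masses

In [5] the long plateau is attributed to the absence of a constituent mass in the wave function. Statement ($\bullet4$) holds also for the exponentially damped distribution amplitude of a quark model, so that damping does not forbid a long plateau. We now show that with the power-like end points of QCD a broad maximum is compulsory.

Work in class III. Suppose that $K$ is positive, vanishes as $y\to0$ and $y\to\infty$, and satisfies

$$\frac{d^2}{dt^2}\ln K(e^t)\ge-\omega. \tag{6}$$

By ($\bullet3$), $P$ is continuous and vanishes at both ends. It therefore has a maximum $P_*$ at some $Q_*^2=e^{t_*}$.

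For each $\lambda$, the function $K(e^t/\lambda)\,e^{\omega(t-t_*)^2/2}$ is log-convex in $t$. By Hölder's inequality, so is its average over $\lambda$. Thus $f(t)=\ln P(e^t)+\omega(t-t_*)^2/2$ is convex. It lies below the parabola $f(t_*)+\omega(t-t_*)^2/2$, so its supporting line at $t_*$ is horizontal. Hence $f(t)\ge f(t_*)$, which means that **for every profile**

$$\bullet5\qquad P(rQ_*^2)\ge P_*\exp\big(-\tfrac12\omega\ln^2r\big),\qquad r>0 .$$

This turns the expectation of [9] into a theorem for class III.

Condition (6) separates the two pictures. Take $\phi=6x\bar x\,\chi(x)$, with $\chi$ positive and twice continuously differentiable on $[0,1]$. Since $d/dt=x\bar x\,d/dx$, the left side of (6) equals $-4x\bar x+2(x\bar x\,d/dx)^2\ln\chi$, which is bounded. A mass factor $\exp[-m^2/(\sigma x\bar x)]$ in $\phi$ adds $-(4m^2/\sigma)\cosh t$, and then no finite $\omega$ exists.

For the asymptotic amplitude $\Phi\propto X$ there is a stronger form. Since $\int[dx]\,X\,\delta(x-x_j)\propto x\bar x^{2n-1}$, equation (3) gives $K\propto y^{N+1}/(1+y)^{2N}$. Therefore

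$$\frac{P(rQ_*^2)}{P_*}=r^{N+1}\big\langle[1+(r-1)x]^{-2N}\big\rangle_* ,$$

where $x=Q_*^2/(Q_*^2+\lambda)$ and the average has weight $p(\lambda)K(Q_*^2/\lambda)/P_*$. Stationarity at $r=1$ fixes $\langle x\rangle_*=(N+1)/(2N)$. Jensen's inequality now gives

$$\frac{P(rQ_*^2)}{P_*}\ge r^{N+1}\left[\frac{2N}{N-1+(N+1)r}\right]^{2N}. \tag{7}$$

For the pion the right side is $256r^3/(1+3r)^4$. It exceeds $0.55$ for $0.315\le r\le4.2$, a window with the same ratio $40/3$ as the one in [5].

## 4. Numerical Constraints

We now specialize to the pion in class III. Let $\phi=6x\bar x$ and $u=\lambda/Q^2$. Then (4) and ($\bullet3$) read

$$A=8\pi^2f_\pi^2,\qquad Q^2F=24\pi^2f_\pi^2\,\Big\langle\frac{u}{(1+u)^4}\Big\rangle . \tag{8}$$

The ceiling ($\bullet3$) is $2.53\,\pi^2f_\pi^2$. It ignores the fact that $\lambda$ is the squared distance between two identically distributed points. We use this fact through a positive-definite function, as in the Delsarte method of coding theory [13].

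For any $\beta$, the mean $\langle J_0(\beta\sqrt u)\rangle$ is the average of $|\int d^2\kappa\,g\,e^{ib\cdot\kappa}|^2$ over the circle $|b|=\beta/Q$. It is therefore non-negative. We claim that

$$d(u)\equiv1-\frac{12u}{(1+u)^4}-\frac34J_0(z)\ge0\quad\text{for all }u\ge0,\qquad z=\frac{13}{2}\sqrt u. \tag{9}$$

The proof uses the classical inequalities $|J_0(z)|\le\sqrt{2/(\pi z)}$ and $|J_4(z)|\le(z/2)^4/24$ for $z>0$ [14].

For $u\ge1$, the rational term in (9) is at most $3/4$ and $|J_0|<1/3$, so $d>0$. For $0\le u\le1$,

$$d'=-\frac{12(1-3u)}{(1+u)^5}+\frac{39}{16}\frac{J_1(z)}{\sqrt u},$$

$$d''''=\frac{1440(4-3u)}{(1+u)^8}-\frac34\Big(\frac{169}{16}\Big)^4\frac{J_4(z)}{(z/2)^4}>-390 .$$

Standard values of the Bessel functions give the following table.

| $u$ | $z$ | $J_0(z)$ | $J_1(z)$ | $d$ | $d'$ |
|---|---|---|---|---|---|
| 0 | 0 | 1 | 0 | 0.2500 | −4.078 |
| 0.16 | 2.6 | −0.09680 | 0.47082 | 0.0122 | −0.102 |
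| 0.36 | 3.9 | −0.40183 | −0.02724 | 0.0386 | 0.096 |
| 0.64 | 5.2 | −0.11029 | −0.34322 | 0.0211 | −0.115 |
| 0.81 | 5.85 | 0.10707 | −0.30342 | 0.0141 | 0.062 |
| 1 | 6.5 | 0.26009 | −0.15384 | 0.0549 | 0.375 |

Take consecutive nodes $u_1<u_2$ and put $\ell=u_2-u_1$. The cubic that matches $d$ and $d'$ at both nodes is, at each point between them, a convex combination of its Bernstein coefficients

$$d(u_1),\qquad d(u_1)+\tfrac\ell3d'(u_1),\qquad d(u_2)-\tfrac\ell3d'(u_2),\qquad d(u_2).$$

On the five intervals the smallest coefficient exceeds $0.012$, $0.005$, $0.021$, $0.010$ and $0.014$, respectively.

The interpolation remainder is $d''''(\tilde u)(u-u_1)^2(u-u_2)^2/24$ for some intermediate $\tilde u$, and so is at least $-1.02\,\ell^4$. It lowers the cubic by less than $0.001$, $0.002$, $0.007$, $0.001$ and $0.002$, respectively. This proves (9).

Averaging (9) gives $\langle u/(1+u)^4\rangle\le1/12$. Hence, **for the asymptotic amplitude, every profile and every $Q^2$**,

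$$\bullet6\qquad Q^2F(Q^2)\le2\pi^2f_\pi^2 .$$

There is little room to improve the constant. The step profile $g\propto\theta(s_0-M^2)$ has the local-duality form factor [15]

$$F=\frac{4\pi^2f_\pi^2}{s_0}\left[1-\frac{1+6s_0/Q^2}{(1+4s_0/Q^2)^{3/2}}\right].$$

At $Q^2=16s_0/5$ it gives $Q^2F=\frac{256}{135}\pi^2f_\pi^2$. The optimal constant is thus between $1.896$ and $2$.

So far no transverse scale has entered. Following [5], define $\langle k_\perp^{2m}\rangle$ as moments of $\Psi$ itself, not of $|\Psi|^2$. Put $R=\langle k_\perp^4\rangle/\langle k_\perp^2\rangle^2$ and $\xi=2x-1$. Since $k^2=x\bar xM^2$, any distribution amplitude gives

$$\langle\lambda\rangle=2\langle M^2\rangle=\frac{8\langle k_\perp^2\rangle}{1-\langle\xi^2\rangle}.$$

By ($\bullet3$) and (4), $Q^4F=\frac23\pi^2f_\pi^2\langle\lambda\,(y\phi)^2\rangle$ with $y=Q^2/\lambda$. Therefore

$$\bullet7\qquad Q^4F(Q^2)\le C\equiv\frac{16\pi^2f_\pi^2\,\langle k_\perp^2\rangle}{3(1-\langle\xi^2\rangle)}\ \sup_x\Big(\frac{x\phi(x)}{\bar x}\Big)^2 .$$

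Suppose the supremum is finite and equals the limit at $x\to1$. Then dominated convergence gives $Q^4F\to C$, so the constant is optimal for each profile. This applies to $\phi=6x\bar x[1+a_2C_2^{3/2}(\xi)]$ with $0\le a_2\le1$, for which

$$C=240\pi^2f_\pi^2\langle k_\perp^2\rangle\,\frac{(1+6a_2)^2}{1-3a_2/7}. \tag{10}$$

For $a_2=0$ the tail can be enclosed from both sides. The relations $\langle\lambda^2\rangle=2\langle M^4\rangle+4\langle M^2\rangle^2$, $\int\phi\,x\bar x\,dx=1/5$ and $\int\phi\,(x\bar x)^2dx=3/70$ give

$$\lambda_1\equiv\langle\lambda\rangle=10\langle k_\perp^2\rangle,\qquad \lambda_2\equiv\frac{\langle\lambda^2\rangle}{\langle\lambda\rangle}=\Big(10+\frac{14}3R\Big)\langle k_\perp^2\rangle .$$

For the lower bound, apply Jensen's inequality in (8) to $(1+u)^{-4}$, with weight $\lambda p(\lambda)/\lambda_1$. For the upper bound, note that $u/(1+u)^4$ is concave up to its maximum at $u=1/3$. Continue it by a constant beyond that point, and apply Jensen's inequality to this concave majorant. The result is

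$$\frac{\lambda_1Q^6}{(Q^2+\lambda_2)^4}\le\frac{Q^2F}{24\pi^2f_\pi^2}\le\frac{\lambda_1Q^6}{(Q^2+\lambda_1)^4},\qquad Q^2\ge3\lambda_1. \tag{11}$$

Finally, the area law prevents the maximum $P_*$ from being small. The valence probability is at most one, so the Cauchy–Schwarz inequality gives $F\le F(0)\le1$. Together with ($\bullet7$) this implies $P_*^2\le C$ and

$$F\le\min\big(1,\ P_*/Q^2,\ C/Q^4\big).$$

Integrating over $Q^2$ and using ($\bullet1$), we obtain

$$\bullet8\qquad P_*\Big[2+\ln\frac{C}{P_*^2}\Big]\ge A .$$

The left side increases with $P_*$ for $P_*^2\le C$, so this is a lower bound on the height.

## 5. Applications

We begin with the pion and adopt the estimates of [5], $\langle k_\perp^2\rangle=0.1\ {\rm GeV}^2$ and $R\le7$. For the asymptotic amplitude, $A=1.397\ {\rm GeV}^2$ and $C=4.19\ {\rm GeV}^4$. At $P_*=0.21\ {\rm GeV}^2$ the left side of ($\bullet8$) is only $1.376\ {\rm GeV}^2$. Combining this with ($\bullet6$), every wave function of class III has

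$$0.21\ {\rm GeV}^2<\max_{Q^2}\,Q^2F<0.35\ {\rm GeV}^2. \tag{12}$$

A magnitude like the $0.2$–$0.3\ {\rm GeV}^2$ quoted in [5] is therefore forced, whatever the profile. The lower limit exceeds the leading-order hard term $8\pi\alpha_sf_\pi^2$ for $\alpha_s<0.47$. The upper limit lies below the measured central value, $Q^2F_\pi\simeq0.41\ {\rm GeV}^2$ at $2.45\ {\rm GeV}^2$ [16].

This level cannot last until $40\ {\rm GeV}^2$. By (11), $Q^2F<0.2\ {\rm GeV}^2$ for all $Q^2\ge17\ {\rm GeV}^2$, and

$$0.069\ {\rm GeV}^2<Q^2F<0.095\ {\rm GeV}^2\qquad\text{at }Q^2=40\ {\rm GeV}^2 .$$

The upper limit does not involve $R$, so large transverse fluctuations cannot raise it. A wider amplitude, which [5] favors, is a necessary condition for the plateau proposed there. Within the family (10), reaching $0.2\ {\rm GeV}^2$ at $40\ {\rm GeV}^2$ requires $a_2>0.06$.

We turn to the proton. Its coupling is defined by [17]

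$$\langle0|\epsilon^{abc}(u_a^{\uparrow T}C\gamma^+u_b^\downarrow)\gamma^+d_c^\uparrow|p\rangle=-\tfrac12f_N\,p^+\gamma^+u_p^\uparrow ,$$

where $C$ now denotes charge conjugation. Color supplies a factor $\sqrt6$ and the spinors a factor $2p^+$. The $u^\uparrow u^\downarrow d^\uparrow$ amplitude therefore integrates to $f_N\phi_{123}/(4\sqrt6)$, with $\int[dx]\,\phi_{123}=1$, as in [18]. Adding the $u^\uparrow u^\uparrow d^\downarrow$ component and assigning $x_3$ to the $d$ quark, we have

$$|\Phi|^2=\frac{f_N^2}{192}\Big[\phi_{123}^2+\phi_{213}^2+(\phi_{132}+\phi_{231})^2\Big]. \tag{13}$$

This is the weight used in [7] if the coupling there is read as $\sqrt2f_N$.

At $\mu=2$ GeV, lattice QCD gives the central values $f_N=3.29$, $\varphi_{10}=0.181$ and $\varphi_{11}=0.118$, in units of $10^{-3}\ {\rm GeV}^2$ [17]. We truncate the conformal expansion at this order:

$$\phi_{123}=120X\Big[1+\frac{21\varphi_{10}}{f_N}(x_1-x_3)+\frac{7\varphi_{11}}{f_N}(x_1-2x_2+x_3)\Big]=120X\,(2.406x_1+0.498x_2+0.096x_3).$$

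Each term of (13) is then integrated with

$$\int[dx]\,\delta(x-x_j)\,X\,(ax_j+bx_k+cx_l)^2=\frac{x\bar x^3}{6}\Big[a^2x^2+a(b+c)x\bar x+\frac{3b^2+4bc+3c^2}{10}\,\bar x^2\Big].$$

The sums of the three brackets are

$$S_1=S_2=12.30x^2+11.43x\bar x+5.10\bar x^2,\qquad S_3=1.01x^2+5.54x\bar x+10.84\bar x^2 .$$

Equation (3) gives $K=3200\pi^4f_N^2\,x^4\bar x^2(4S_1-S_3)/3$, that is,

$$K=3.374\ {\rm GeV}^4\,\big[16.06\,x^6\bar x^2+13.39\,x^5\bar x^3+3.19\,x^4\bar x^4\big]. \tag{14}$$

Each term obeys (6) with $\omega=2$. By log-convexity so does the sum, and ($\bullet5$) applies. The three areas are $1.290$, $0.430$ and $0.077\ {\rm GeV}^4$. Thus $A=1.80\ {\rm GeV}^4$, while the $u$ quarks alone give $A_+=1.97\ {\rm GeV}^4$.

Consider the window $3\le Q^2\le31\ {\rm GeV}^2$, of ratio $\rho=31/3$. A term $x^a\bar x^{8-a}$ has its largest area in $[y,\rho y]$ when $(1+\rho y)/(1+y)=\rho^{a/8}$. For $a=6,5,4$, the enclosed fractions are incomplete beta integrals equal to $0.817$, $0.868$ and $0.881$. By ($\bullet3$), every class III wave function therefore satisfies

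$$\int_{3\,{\rm GeV}^2}^{31\,{\rm GeV}^2}\frac{dQ^2}{Q^2}\,Q^4F\le1.50\ {\rm GeV}^4 . \tag{15}$$

In this window the measured $Q^4G_M/\mu_p$ lies between about $0.33$ and $0.40\ {\rm GeV}^4$ [19]. The Dirac form factor is $(G_E+\tau G_M)/(1+\tau)$, with $\tau=Q^2/4m_p^2$. Its magnetic term alone thus has an area of $1.5$–$1.9\ {\rm GeV}^4$.

If $G_E\ge0$, no class III profile can lift the valence overlap above the lower edge of this range at the central lattice values. This is a tension rather than an exclusion, because $f_N$ has an 8% error and the truncation and normalization point add further uncertainty.

The derivations of Section 2 remain valid when $e_j$ is replaced by a weight depending on $x_j$, provided the integrals converge. The weight $e_j^2/x_j$ gives the wide-angle Compton form factor [8,9], and the weight $x_j$ gives the gravitational one. Each obeys an area law with the same power $N-1$, in line with the suggestion of [5] that the effect is common to many processes.

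## 6. Conclusion

For wave functions that depend on transverse momenta through the invariant mass, the counting-rule power is the only one at which the area of the scaled soft form factor is fixed by the distribution amplitude. This gives an optimal relation between the height and length of a simulated plateau. For a common non-negative profile it also gives a ceiling, a minimal width and, for the pion, a floor and an optimal bound on the tail. The model-based mechanism of [5] is thereby established for whole classes of wave functions, together with its limits.

These are theorems about the overlap (1). They do not cover Sudakov corrections, orbital excitations or the sum over higher Fock states. The exact constant in ($\bullet6$), between $1.896$ and $2$, remains open.
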